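\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theo]{Remark}
\newtheorem{ex}[theo]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ux}{\underline{x}}
\newcommand{\uz}{\underline{\zeta}}
\newcommand{\us}{\underline{s}}
\newcommand{\ua}{\underline{\alpha}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Rem}{Rem}

\title[About the minimal polynomial of an algebroid series]{About the minimal polynomial of an algebroid series in several variables.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
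Let $y_0$ be a Puiseux series in $r\geq2$ variables which is algebraic over $K[[x_1,\ldots,x_r]]$, in characteristic zero. We ask how many of its coefficients are needed to recover its equations. First, we compute the polynomials which annihilate $y_0$ up to order $\nu$ from the terms of degree $O(\nu)$, where the algorithm of Hickel and Matusinski requires a doubly exponential depth. Second, we reconstruct the minimal polynomial itself, given its degree and its order. Its $k$-jet is obtained from the terms of degree at most $(N+c)k+O(1)$, where $N$ is the precision at which its initial form is found and $c$ depends only on the change of variables. In general this slope cannot be lowered below $N$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction.}

We work over a field $K$ of characteristic zero, with variables $\ux=(x_1,\ldots,x_r)$, $r\geq2$. We write $R:=K[[\ux]]$ and $\m:=(\ux)$, and $R[y]_e$ stands for the polynomials of degree at most $e$ in $y$. For $Q\in R[y]$, $\ord Q$ is its $\m$-adic order, and its initial form $\overline{Q}\in K[\ux,y]$ is its part of lowest degree in $\ux$. Given $p\in\N^*$ and $q_1,\ldots,q_{r-1}\in\N$, we set
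$$\zeta_i:=\left(\frac{x_i}{x_{i+1}^{q_i}}\right)^{1/p}\ \ (i<r),\qquad \zeta_r:=x_r^{1/p},\qquad B:=K[[\uz]]\supseteq R.$$
When $K$ is algebraically closed, so is the union $\mathcal{K}_r$ of the fraction fields of these rings $B$ (see \cite[Theorem 2.4]{HM} and the references there). We fix $y_0=f/g$ with $f,g\in B$, and we suppose that $y_0$ is \emph{algebroid}, that is, algebraic over $R$. An algorithm may ask for any coefficient of $f$ or $g$, and may perform arithmetic operations and zero tests in $K$.

Hickel and Matusinski \cite[Theorems 1.1 and 5.4]{HM} start from bounds for the degree and the order of a vanishing polynomial of $y_0$. For certain linear forms $\tilde L$, they compute the \emph{pseudo-vanishing} polynomials: those $Q$ such that $\tilde L\geq\nu$ on the support of $Q(y_0)$. Their algorithm needs the lexicographic valuations of $f$ and $g$, which cannot be read from finitely many coefficients. It rests on a nested depth lemma \cite[Theorem 3.5]{HM}, and the depth prescribed for the terms of value $n$ exceeds $d^{d^n}$, where $d\geq 2$ is the degree bound \cite[Section 5.1.4]{HM}. It does not tell how close its output is to a true vanishing polynomial. We address these three points.

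Let $v$ be a monomial valuation on $B$, with weights $v(\zeta_i)\in\N$ such that $v(x_i)>0$ for all $i$. This covers all the forms $\tilde L$ of \cite{HM} (Remark \ref{rem:forms}). Let $\us$ be the tuple of the $\zeta_i$ of weight zero, and
$$\kappa:=\max_i\frac{\deg_{\us}x_i}{v(x_i)},\qquad c:=v(x_1\cdots x_r),\qquad \gamma:=\min\{v(f),v(g)\}.$$
For $Q\in R[y]_e$, let $v(Q)$ be the least value of its coefficients, and put
$$Q^*:=g^eQ(y_0)\in B,\qquad n_e(Q):=v(Q^*)-e\gamma,\qquad W_e(\nu):=\{Q\in R[y]_e\ |\ n_e(Q)\geq\nu\}.$$
Thus $n_e(Q)=v(Q(y_0))$ if $v(y_0)\geq0$, and in general the two differ by a constant.\vspace{0.2cm}

\noindent$\bullet$ \textbf{Reconstruction of the pseudo-vanishing polynomials at linear depth.}

\begin{theo}\label{theo:A}
Suppose that $y_0$ is a root of a nonzero $P\in R[y]_d$ with $v(P)\leq h$. Let $e,\nu\in\N^*$.
\begin{enumerate}
\item If $g=1$, then $Q\in R[y]_e$ lies in $W_e(\nu)$ if and only if $Q(y_0)$ contains none of the finitely many monomials $\uz^{\ua}$ such that
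$$v(\uz^{\ua})<\nu\qquad\text{and}\qquad\deg_{\us}\uz^{\ua}\leq\kappa\left(d\,v(\uz^{\ua})+eh\right).$$
\item In general, given $d$ and $h$, one obtains $W_e(\nu)$ by solving a single finite linear system. This uses only the terms of $f$ and $g$ of degree $O(\nu)$, and $O(\nu^{3r})$ operations in $K$. No valuation of $f$ or $g$ has to be given.
\end{enumerate}
\end{theo}

If $\ord P\leq\nu_0$, one can take $h=\nu_0\max_iv(x_i)$. The constants in (2) are explicit in the proof. The bound in (1) is attained (Example \ref{ex:depth}).\vspace{0.2cm}

\noindent$\bullet$ \textbf{Reconstruction of the true vanishing polynomials.}\vspace{0.2cm}

Since $R$ is factorial, the vanishing polynomials of $y_0$ form a principal ideal of $R[y]$. Now let $P$ be a generator, the \emph{minimal polynomial} of $y_0$, and set $d:=\deg_yP$, $m:=\ord P$. Let $\mu$ be the highest multiplicity of an irreducible factor of the form $y'^{\,d}\,\overline P(\ux,y/y')\in K[\ux,y,y']$, so that $\mu\leq\max\{d,m\}$. For $e\geq d$ and $k\geq m$, we define
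$$\lambda(e,k):=\sup\left\{n_e(Q)\ |\ Q\in R[y]_e,\ Q\notin PR[y]_{e-d}+\m^{k+1}R[y]_e\right\},\qquad N:=\lambda(d,m).$$
So $W_e(\nu)$ agrees modulo $\m^{k+1}$ with the space of vanishing polynomials exactly when $\nu>\lambda(e,k)$. In particular, $N$ is the precision beyond which $\overline P$ is determined up to a scalar. Our main result is that this first value controls all the others.

\begin{theo}\label{theo:B}
The number $N$ is finite. Moreover:
\begin{enumerate}
\item for all $e\geq d$ and $k\geq m$,
$$\lambda(e,k)\leq(N+c)\,\max\{d+\mu(e-d),\ m+\mu(k-m)\};$$
\item for each $e\geq d$ there is $\delta$, depending only on $y_0$ and $e$, such that for all $k\geq m$,
$$\lambda(e,k)\leq(N+c)(k+\delta).$$
\end{enumerate}
\end{theo}

\begin{coro}\label{coro:C}
Let $v$ be the $(\uz)$-adic order, and suppose that $d$ and $m$ are given. There is an algorithm which, for any $k\geq m$, computes the space $RP$ modulo $\m^{k+1}$. It reads only the terms of $f$ and $g$ of degree at most $\lambda(d,k)+d\gamma$, hence at most $(N+c)(k+\delta)+d\gamma$. It needs neither $N$ nor $\delta$ in advance.
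\end{coro}

The slope is optimal up to the additive constant $c$. For every $d\geq2$ there are series with $c=3$ and $N$ arbitrarily large for which any algorithm has to read terms of degree at least $N(k+1)-1$, for each $k\geq 2$ (Example \ref{ex:slope}). Neither $d$ nor $m$ can be replaced by an upper bound in Corollary \ref{coro:C} (Example \ref{ex:bounds}). One point remains open. If $\mu=1$, then (1) reads $\lambda(e,k)\leq(N+c)\max\{e,k\}$. If $\mu>1$, we do not know whether $\delta$ can be bounded in terms of $d$, $e$ and $m$ alone.

Let us situate Theorem \ref{theo:B}. The finiteness of $\lambda(e,k)$ is Chevalley's lemma \cite{Che}. Affine bounds with unspecified constants for such functions come from the theorem of Izumi and Rees \cite{Izu,Ree}, and we do not claim their mere existence as new. In this way Rond \cite{Ron06} obtained a Liouville-type inequality for series algebraic over $K((\ux))$; see also \cite{Hic,II}. He also showed that its exponent is not bounded in terms of the degree \cite{Ron05}. Effective Izumi constants are known on smooth or klt germs, in terms of log discrepancies \cite{ELS,Li} or of the $F$-signature \cite{LP}. Here the hypersurface $P=0$ is arbitrary, and it is the unknown of the problem. What is new is an explicit and essentially optimal constant, read from a finite part of $y_0$. Our proof does not use Izumi's theorem.

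For Theorem \ref{theo:A} we use the classical resultant argument, as in \cite[Lemma 3.4]{HM}. We apply it once over $R$ and then pass to initial forms, so that no nesting occurs. For Theorem \ref{theo:B} we use the Frobenius decomposition and reduction to positive characteristic. This technique is modelled on the uniform containment theorems of \cite{HH,ELS}. Combined with Hasse derivatives, it also underlies the recent work of H\`a--Sivakumar and Pokora--Szemberg on Demailly's conjecture (see \cite{PS}). The point here is to apply it to products $P^iQ^j$ whose Frobenius components have degree at most $d$.

Section \ref{sect:prelim} collects notations and a normalization. In Section \ref{sect:depth} we prove a linear depth lemma and deduce Theorem \ref{theo:A}. Section \ref{sect:frob} contains the Frobenius argument, from which Theorem \ref{theo:B} and Corollary \ref{coro:C} are derived in Section \ref{sect:exact}. The examples are in Section \ref{sect:ex}.

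\section{Preliminaries}\label{sect:prelim}

We have $x_i=\zeta_i^p\zeta_{i+1}^{pq_i}\cdots\zeta_r^{pq_i\cdots q_{r-1}}$. The matrix of these exponents is triangular with determinant $p^r$. In particular, distinct monomials in $\ux$ are distinct monomials in $\uz$. The sets $W_e(\nu)$ are $R$-submodules of $R[y]_e$, and $W_e(\nu)\supseteq\m^\nu R[y]_e$.

\begin{remark}\label{rem:forms}
A form $\tilde L(\underline n)=\sum L_in_i$ on the monomials $\ux^{\underline n/p}$ gives $\zeta_i$ the weight $L_i-q_iL_{i+1}$, and $\zeta_r$ the weight $L_r$. In \cite[Theorem 5.4]{HM} one has $L_r=1$ and, for some integers $q_i'\geq q_i$, $L_i=q_i'L_{i+1}$ if $q_i'>0$ and $L_i=1$ otherwise. So the weights are nonnegative and $v(x_i)=pL_i>0$. In the variables used there, $Q(y_0)$ is a power series divided by a monomial, and the condition on its support means $v(Q(y_0))\geq\nu$. Since
$$v(Q(y_0))=n_e(Q)-e\,n_1(1),$$
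and $n_1(1)$ is found by testing whether $1\in W_1(\nu)$ for $\nu=1,2,\ldots$, Theorem \ref{theo:A} computes these polynomials. In the special case \cite[Theorem 1.1]{HM} all the weights are positive, and the problem is finite as soon as denominators are cleared. The difficulty comes from the weights equal to zero.
\end{remark}

Let $\eps\geq0$ be a real number. We give the monomial $\uz^{\ua}$ the weight $v(\uz^{\ua})+\eps\deg_{\us}\uz^{\ua}$. For a nonzero series $F$, let $v_\eps(F)$ be the least weight of a monomial of $F$, and $\sigma_\eps(F)$ the least $\us$-degree of a monomial of $F$ of that weight. The pair $(v_\eps,\sigma_\eps)$ is a valuation for the lexicographic order, and we extend it to fractions. By Dickson's lemma, $v_\eps(F)$ is the minimum of finitely many affine functions of $\eps$. It is therefore continuous in $\eps$, and equal to $v(F)+\eps\sigma_0(F)$ for small $\eps$. For $\eps>0$, every $\zeta_i$ has positive weight.

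These definitions also apply over the field $K(a)$, where $a$ is an indeterminate. By the definition of $\kappa$, every nonzero $G\in R[a]$ satisfies
\begin{equation}\label{equ:kappa}
0\leq\sigma_\eps(G)\leq\kappa\,v_\eps(G),\qquad v(G)\leq v_\eps(G)\leq(1+\kappa\eps)\,v(G).
\end{equation}

\begin{lemma}\label{lemma:normal}
In proving Theorem \ref{theo:B}, one may assume that $\deg_y\overline P=d$ and that $v_\eps(y_0)\geq0$ for all small $\eps\geq0$.
\end{lemma}
\begin{proof}
For $a\in K$, replace $(f,g)$ by $(f,g+af)$, and each $Q\in R[y]_e$ by $(1-ay)^eQ\left(y/(1-ay)\right)$. This is an invertible linear change of variables on binary forms. It preserves $Q^*$, $\gamma$, orders and products, hence also $d$, $m$, $\mu$ and $\lambda$. For all but finitely many $a$, we have $\overline P(\ux,-1/a)\neq0$ and $(v,\sigma_0)(g+af)\leq(v,\sigma_0)(f)$. These are the two required properties.
\end{proof}

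\section{A linear depth lemma.}\label{sect:depth}

\subsection{The lemma.}
We keep the hypotheses of Theorem \ref{theo:A}. Let $a$ be an indeterminate and let $Q\in R[y]_e$ satisfy $Q(y_0)\neq0$. We set
$$z:=\frac{Q^*}{(g+af)^e}=\frac{Q(y_0)}{(1+ay_0)^e},\qquad n(\eps):=v_\eps(z)=v_\eps(Q^*)-e\min\{v_\eps(f),v_\eps(g)\}.$$
Thus $n(\eps)\geq0$ and $n(0)=n_e(Q)$.

\begin{lemma}\label{lemma:depth}
\begin{enumerate}
\item[(i)] For every $\eps\geq0$, one has $\sigma_\eps(z)\leq\kappa\left(d\,n(\eps)+e(1+\kappa\eps)h\right)$.
\item[(ii)] Let $\rho>0$ and $\kappa\eps\leq1$. Suppose that each of $\rho,2\rho,\ldots,d\rho$ is at distance greater than $2\kappa\eps(d\rho+eh)$ from $\Z$. Then $n(0)>\rho$ if and only if $n(\eps)>\rho$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume that $\deg_yP=d$. The resultant
$$\chi(T)=\sum_{i=0}^d\chi_iT^i:=\Res_y\left(P,\ T(1+ay)^e-Q\right)\in R[a][T]$$
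vanishes at $z$. Its leading coefficient is $\chi_d=\pm\left(a^dP(-1/a)\right)^e$, so that $v_\eps(\chi_d)=e\,v_\eps(P)\leq e(1+\kappa\eps)h$. Among the terms $\chi_iz^i$, the least value of $(v_\eps,\sigma_\eps)$ is reached at two indices $i<j$. Comparing these terms with $\chi_dz^d$, and using $n(\eps)\geq0$, we get
\begin{equation}\label{equ:vertex}
v_\eps(\chi_i),\ v_\eps(\chi_j)\ \leq\ d\,n(\eps)+e(1+\kappa\eps)h.
\end{equation}

(i) By (\ref{equ:kappa}), $(j-i)\sigma_\eps(z)=\sigma_\eps(\chi_i)-\sigma_\eps(\chi_j)\leq\kappa\,v_\eps(\chi_i)$. We conclude by (\ref{equ:vertex}).

(ii) Otherwise, by continuity, $n(\eta)=\rho$ for some $\eta\in[0,\eps]$. Take $i<j$ as above for $\eta$. Then $(j-i)\rho=v_\eta(\chi_i)-v_\eta(\chi_j)$. By (\ref{equ:vertex}), the integers $v(\chi_i)$ and $v(\chi_j)$ are at most $2(d\rho+eh)$. By (\ref{equ:kappa}), both $v_\eta(\chi_i)-v(\chi_i)$ and $v_\eta(\chi_j)-v(\chi_j)$ lie between $0$ and $2\kappa\eps(d\rho+eh)$. So $(j-i)\rho$ is within this distance of an integer, a contradiction.
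\end{proof}

\subsection{Proof of Theorem \ref{theo:A}.}
(1) Here $(v,\sigma_0)(1+af)=(0,0)$. If $n:=v(Q(y_0))<\nu$, then by Lemma \ref{lemma:depth}(i) with $\eps=0$, the series $Q(y_0)$ contains a monomial of value $n$ and of $\us$-degree at most $\kappa(dn+eh)$. The converse is clear. The monomials involved are finite in number because $|\ua|\leq v(\uz^{\ua})+\deg_{\us}\uz^{\ua}$.

(2) The algorithm has three steps.

\emph{First step.} Set
$$D:=d\nu+eh,\qquad \rho:=\nu-\frac1{d+1},\qquad \eps:=\frac1{1+2(d+1)\kappa D}.$$
The numbers $\rho,\ldots,d\rho$ are at distance at least $1/(d+1)$ from $\Z$. So Lemma \ref{lemma:depth}(ii) applies: a polynomial $Q$ with $Q(y_0)\neq0$ lies outside $W_e(\nu)$ if and only if $n(\eps)\leq\rho$.

\emph{Second step.} Read $f$ and $g$ by increasing degree until a nonzero term appears, and let $\Gamma$ be its value for $v_1$. All the weights of $v_\eps$ are at least $\eps$, and $\eps\leq1$. Hence the terms of $f$ and $g$ of degree at most $\Gamma/\eps$ determine
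$$(\gamma',\gamma''):=(v_\eps,\sigma_\eps)(g+af),$$
and we have $\gamma'\leq\Gamma$, $\gamma''\leq\Gamma/\eps$.

\emph{Third step.} Write that the coefficient of $\uz^{\ua}$ in $Q^*$ vanishes whenever
\begin{equation}\label{equ:box}
v_\eps(\uz^{\ua})\leq\rho+e\gamma'\qquad\text{and}\qquad\deg_{\us}\uz^{\ua}\leq e\gamma''+2\kappa D.
\end{equation}
If $Q^*$ contains such a monomial, then $n(\eps)\leq\rho$. Conversely, if $n(\eps)\leq\rho$, then $\sigma_\eps(z)\leq2\kappa D$ by Lemma \ref{lemma:depth}(i), so $Q^*$ contains such a monomial. These linear equations therefore define $W_e(\nu)$.

Since $W_e(\nu)\supseteq\m^\nu R[y]_e$, the unknowns are the $O(\nu^r)$ coefficients of $Q$ modulo $\m^\nu$. The monomials (\ref{equ:box}) have degree at most
$$\nu+e\Gamma+e\Gamma/\eps+2\kappa D=O(\nu).$$
Their coefficients in $Q^*$ involve only terms of $f$ and $g$ of at most this degree. There are $O(\nu^r)$ equations, and Gaussian elimination gives the stated cost.\qed

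\section{A Frobenius lemma.}\label{sect:frob}

In this section the characteristic of $K$ is arbitrary, and $y_0=f/g$ need not be algebroid. Let $w$ be a monomial valuation on $B$ with positive real weights, and let $c:=w(x_1\cdots x_r)$. We consider integers $e\geq d\geq1$ and $m\geq0$, real numbers $N\geq0$ and $b>0$, and polynomials $P\in R[y]_d$, $Q\in R[y]_e$ such that:
\begin{enumerate}
\item[(H1)] $w(y_0)\geq0$, $\ord P=m$ and $\deg_y\overline P=d$;
\item[(H2)] $w(P(y_0))\geq b$ and $w(Q(y_0))\geq b$;
\item[(H3)] every $G\in R[y]_d$ with $w(G(y_0))>N$ lies in $KP+\m^{m+1}R[y]$.
\end{enumerate}

\begin{lemma}\label{lemma:frob}
Suppose that $K$ is perfect, of characteristic $\ell>0$ not dividing $p$, and that {\rm(H1)--(H3)} hold. Let $E$ be a power of $\ell$, and let $j,u\in\N$ satisfy
$$1\leq j\leq E,\qquad j(e-d)+ue<E,\qquad ub\geq E(N+c).$$
Then there is $H\in K[\ux,y]$ such that $\ord\left(Q^{j+u}-HP^j\right)\geq E+jm$.
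\end{lemma}
\begin{proof}
Set $F:=P^{E-j}Q^{j+u}$. Grouping the monomials according to their exponents modulo $E$, we write
$$F=\sum_{\ua\in\{0,\ldots,E-1\}^r}\ \sum_{i=0}^{E-1}\ux^{\ua}\,y^i\,F_{\ua,i}^E,\qquad F_{\ua,i}\in R[y].$$
Since $\deg_yF\leq Ed+j(e-d)+ue<E(d+1)$, each $F_{\ua,i}$ lies in $R[y]_d$. We claim that $w(F_{\ua,i}(y_0))>N$.

Fix $i$. For $G\in R[y]$, let $\Delta G$ be the coefficient of $Y^{E-1}$ in $G(y+Y)$. The operator $\Delta$ is linear over $R[y^E]$. Moreover, $\Delta y^{E-1}=1$ and $\Delta y^n=0$ for the other $n$ with $0\leq n\leq2E-2$. Hence
\begin{equation}\label{equ:hasse}
\Delta\left(y^{E-1-i}F\right)(y_0)=\sum_{\ua}\ux^{\ua}F_{\ua,i}(y_0)^E.
\end{equation}
The left-hand side is the coefficient of $Y^{E-1}$ in the product of $(y_0+Y)^{E-1-i}$ with $E+u$ factors equal to $P(y_0+Y)$ or $Q(y_0+Y)$. By (H1), all the coefficients of these polynomials in $Y$ have nonnegative value. In each contribution to $Y^{E-1}$, at least $u+1$ of the $E+u$ factors supply their constant term. So by (H2), the left-hand side of (\ref{equ:hasse}) has value at least $(u+1)b$.

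Multiply the right-hand side by $g^{dE}$. Its terms become $\ux^{\ua}(F_{\ua,i}^*)^E\in B$. As $p^r$ is prime to $\ell$, the exponents in $\uz$ of the various $\ux^{\ua}$ are pairwise distinct modulo $E$. These terms thus have disjoint supports, and the value of their sum is the least of their values. Therefore
$$E\,w(F_{\ua,i}(y_0))\geq(u+1)b-(E-1)c>EN,$$
which proves the claim.

By (H3), $F_{\ua,i}=h_{\ua,i}P+G_{\ua,i}$ with $h_{\ua,i}\in K$ and $\ord G_{\ua,i}\geq m+1$. With $H:=\sum h_{\ua,i}^E\,\ux^{\ua}y^i$, we obtain
$$P^{E-j}\left(Q^{j+u}-HP^j\right)=F-HP^E=\sum_{\ua,i}\ux^{\ua}y^iG_{\ua,i}^E.$$
The right-hand side has order at least $E(m+1)$, and $P^{E-j}$ has order $(E-j)m$.
\end{proof}

Extend the valuation $\ord$ to an algebraic closure of $K((\ux))$, and let $y_1,\ldots,y_d$ be the roots of $P$ in this field. By (H1), $\ord y_i\geq0$. We set
$$\theta(Q):=\min_i\ord Q(y_i).$$
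Write $\Res_y(P,T-Q)=\sum\psi_iT^i$, with $Q$ of formal degree $e$, so that $\ord\psi_d=em$. The Newton polygon of this polynomial shows that, for any real $\Theta$,
\begin{equation}\label{equ:theta}
\theta(Q)\leq\Theta\iff\ord\psi_i\leq em+(d-i)\Theta\ \text{ for some }i<d.
\end{equation}

\begin{propo}\label{propo:key}
Suppose that $K$ has characteristic zero and that {\rm(H1)--(H3)} hold. Then
$$b\leq(N+c)\,\Theta$$
in each of the following two cases.
\begin{enumerate}
\item[(i)] $\overline P$ does not divide $\overline Q$, the irreducible factors of $\overline P$ have multiplicity at most $\mu$, and $\Theta=\max\{d+\mu(e-d),\,m+\mu(k-m)\}$ for an integer $k\geq\max\{m,\ord Q\}$.
\item[(ii)] $\Theta\geq\max\{e,\theta(Q)\}$.
\end{enumerate}
\end{propo}
\begin{proof}
We first prove the same statement over an algebraically closed field of characteristic $\ell>0$ not dividing $p$. Suppose that $b>(N+c)\Theta$. For a power $E$ of $\ell$, put $u:=\lceil E(N+c)/b\rceil$. The ratio $u\Theta/E$ tends to $(N+c)\Theta/b<1$. So we can choose $E$ such that
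\begin{equation}\label{equ:room}
u\Theta+\Theta+e+k<E,
\end{equation}
with $k:=0$ in case (ii).

(i) Some irreducible $\pi\in K[\ux,y]$ has multiplicity $\mu'\geq1$ in $\overline P$ and multiplicity at most $\mu'-1$ in $\overline Q$. We have $\mu'\leq\mu$ and $\mu'\leq\max\{d,m\}\leq\Theta$. Take $j:=u(\mu'-1)+1$. By (\ref{equ:room}), $j\leq E$ and
\begin{align*}
j(e-d)+ue&=u\left(d+\mu'(e-d)\right)+e-d<E,\\
(j+u)k-jm&=u\left(m+\mu'(k-m)\right)+k-m<E.
\end{align*}
By the first line, Lemma \ref{lemma:frob} applies. By the second, $\ord Q^{j+u}<E+jm$. Hence $Q^{j+u}$ and $HP^j$ have the same initial form, and $\overline P^{\,j}$ divides $\overline Q^{\,j+u}$. Counting the factors $\pi$ gives $j\mu'\leq(j+u)(\mu'-1)$, that is, $j\leq u(\mu'-1)$. This contradicts the choice of $j$.

(ii) By (\ref{equ:room}), Lemma \ref{lemma:frob} applies with $j=1$. Evaluating $Q^{u+1}-HP$ at the roots $y_i$ gives $(u+1)\theta(Q)\geq E$, which contradicts (\ref{equ:room}).

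We now turn to characteristic zero. Fix $r$, $p$, the $q_i$, the weights of $w$, the value $w(g)$, and the numbers $d,e,m,k,\mu,N,b,\Theta$, with $b>(N+c)\Theta$. The weights are positive. So the hypotheses of the proposition involve only the jets of $f,g,P,Q$ of an order bounded in terms of these data; for (ii), this follows from (\ref{equ:theta}). Likewise, (H3) involves only a jet of $G$ of bounded order, and it says that the kernel of a finite matrix is contained in a given subspace. In particular, all the hypotheses are preserved when $K$ is replaced by its algebraic closure.

The divisibility conditions in (i) concern polynomials of bounded degree. Thus ``there are no $f,g,P,Q$ satisfying the hypotheses with these data'' is a first-order sentence in the language of fields. We have proved it for all algebraically closed fields of large positive characteristic. By the Lefschetz principle, it holds for algebraically closed fields of characteristic zero.
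\end{proof}

\section{Reconstruction of the vanishing polynomials.}\label{sect:exact}

We return to characteristic zero, with $P$ the minimal polynomial of $y_0$.

\subsection{Proof of Theorem \ref{theo:B}.}
We normalize as in Lemma \ref{lemma:normal}. Then $n_e(Q)=v(Q(y_0))$, and $\mu$ is the highest multiplicity of an irreducible factor of $\overline P$.

\emph{Finiteness of $N$.} We use Chevalley's lemma \cite{Che} in the following form: in a finite module $M$ over a complete Noetherian local ring $(R,\m)$, a decreasing sequence of submodules with zero intersection eventually lies in each $\m^kM$. The modules $W_d(\nu)$ decrease and their intersection is $RP$. Taking $M=R[y]_d/RP$, we get $W_d(\nu)\subseteq RP+\m^{m+1}R[y]_d$ for large $\nu$. So $N$ is finite. Note that
$$RP+\m^{m+1}R[y]_d=KP+\m^{m+1}R[y]_d.$$

\emph{Passage to the valuation $v$.} Let $Q\in R[y]_e$ with $Q(y_0)\neq0$, and let $\Theta$ be as in case (i) or (ii) of Proposition \ref{propo:key}. We claim that
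\begin{equation}\label{equ:main}
v(Q(y_0))\leq(N+c)\,\Theta.
\end{equation}
We may suppose that $v(Q(y_0))>0$. Let $\rho:=N+1/i$ for an integer $i>d$, so that none of $\rho,\ldots,d\rho$ is an integer. By Lemma \ref{lemma:depth}(ii), for all small $\eps>0$, every $G\in R[y]_d$ with $v_\eps(G(y_0))>\rho$ satisfies $v(G(y_0))>N$. By the definition of $N$, such a $G$ lies in $KP+\m^{m+1}R[y]_d$. So (H1)--(H3) hold with $w=v_\eps$, with $b=v_\eps(Q(y_0))$, and with $\rho$ in place of $N$. Proposition \ref{propo:key} gives
$$v_\eps(Q(y_0))\leq\left(\rho+v_\eps(x_1\cdots x_r)\right)\Theta.$$
Letting $\eps\to0$ and then $i\to\infty$, we obtain (\ref{equ:main}).

Now let $Q\in R[y]_e$ lie outside $PR[y]_{e-d}+\m^{k+1}R[y]_e$.

\emph{Proof of (1).} All the elements of $Q+PR[y]_{e-d}$ have order at most $k$ and take the same value at $y_0$. We replace $Q$ by one of maximal order. Suppose that $\overline Q=H\overline P$. Then $\deg_yH\leq e-d$, because $\deg_y\overline P=d$, and $Q-HP$ has larger order than $Q$, which is impossible. So we are in case (i), and (\ref{equ:main}) is the desired bound.

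\emph{Proof of (2).} Let $P_d$ be the leading coefficient of $P$, and let $\Rem Q\in R[y]_{d-1}$ be the remainder of $P_d^{e-d+1}Q$ modulo $P$. The map $\Rem$ is $R$-linear on $R[y]_e$, with kernel $PR[y]_{e-d}$. By the Artin--Rees lemma, there is $\delta_1\in\N$ such that, for all $k$,
$$\Rem(R[y]_e)\cap\m^{k+1+\delta_1}R[y]_{d-1}\subseteq\m^{k+1}\Rem(R[y]_e).$$
Hence $\ord\Rem Q\leq k+\delta_1$. On the other hand, the roots $y_1,\ldots,y_d$ of $P$ are distinct, and
$$\Rem Q=P_d^{e-d+1}\sum_iQ(y_i)\prod_{j\neq i}\frac{y-y_j}{y_i-y_j}.$$
So $\ord\Rem Q\geq\theta(Q)-\delta_2$, where $\delta_2:=\max_i\sum_{j\neq i}\ord(y_i-y_j)$. With $\delta:=\max\{e,\delta_1+\delta_2\}$, case (ii) holds for $\Theta=k+\delta$, and (\ref{equ:main}) concludes the proof.\qed

\subsection{Proof of Corollary \ref{coro:C}.}
The image of $RP$ in $R[y]_d/\m^{k+1}R[y]_d$ has dimension $\binom{k-m+r}{r}$, a number which is known in advance. The algorithm is as follows.
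\begin{enumerate}
\item Find $\gamma$ by reading $f$ and $g$ by increasing degree.
\item For $\nu=1,2,\ldots$, compute $W_d(\nu)$ by writing that $Q^*$ has no term of degree less than $\nu+d\gamma$.
\item Stop as soon as the image of $W_d(\nu)$ modulo $\m^{k+1}$ has dimension $\binom{k-m+r}{r}$, and return this image.
\end{enumerate}
The image of $W_d(\nu)$ always contains that of $RP$, and the two are equal exactly when $\nu>\lambda(d,k)$. So the output is correct, and the algorithm stops at $\nu=\lambda(d,k)+1$.\qed

\begin{remark}
The run with $k=m$ returns $N$ and $\overline P$, hence $\mu$. After this run, Theorem \ref{theo:B}(1) gives in advance a sufficient $\nu$ for every $e$ and $k$, so that one linear system is enough.
\end{remark}

\section{Examples and optimality.}\label{sect:ex}

We take $r=2$, $p=q_1=1$ and $\uz=(s,t)$, so that $x_1=st$ and $x_2=t$.

\begin{ex}[The depth in Theorem \ref{theo:A} is attained]\label{ex:depth}
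Let $v$ be the $t$-adic order, so that $\kappa=1$. Let $d,h,e\geq1$ with $e\geq d-1$. Set $A(y):=y+y^d$ and $P:=x_2^hA(y)-x_1^h$, so that $v(P)=h$. This polynomial has a root $y_0\in K[[s]]$ of order $h$, with $A(y_0)=s^h$.

For $j\in\N$, repeated division by $A$ gives $y^{e+dj}=\sum_{i=0}^jA^iQ_i$ with $Q_i\in K[y]$ of degree at most $e$. Then
$$Q:=\sum_{i=0}^jx_1^{hi}x_2^{h(j-i)}Q_i(y)\qquad\text{satisfies}\qquad Q(y_0)=t^{hj}y_0^{e+dj}.$$
Thus $Q(y_0)$ has value $n=hj$, and its first monomial has $s$-degree exactly $dn+eh$.
\end{ex}

From now on $v$ is the $(s,t)$-adic order, so that $c=3$.

\begin{ex}[The slope in Theorem \ref{theo:B} is optimal]\label{ex:slope}
Let $d,M\geq2$ and
$$P:=y^d+x_2y-x_1^M.$$
Substituting $y=tz$ and applying Hensel's lemma, we find a root $y_0\in K[[s,t]]$ equal to $s^Mt^{M-1}$ times a unit. With $X:=x_2+y^{d-1}$, we have
$$S:=R[y]/(P)=K[[x_1,X,y]]/(Xy-x_1^M).$$
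Each element of $S$ is uniquely a series in the monomials $x_1^iX^jy^l$ with $i<M$. At $y=y_0$, such a monomial becomes $s^{i+Ml}t^{i+j+(M-1)l}$ times a unit, and these exponents are pairwise distinct. So the value of an element of $S$ is the least value of its monomials. In particular, $S$ embeds in $K[[s,t]]$. Hence $P$ is the minimal polynomial of $y_0$, and $m=0$.

Among these monomials, the only ones outside $\m S$ are $1,y,\ldots,y^{d-1}$ and $X$. Therefore
$$N=v(y_0^{d-1})=(d-1)(2M-1).$$
For $k\in\N$, put $L:=(d-1)(k+1)$, and write $y^L=HP+Q_k$ with $\deg_yQ_k<d$. Modulo $x_1$, we have $Q_k\equiv(-x_2)^ky^{d-1}$. As $P$ is monic, it follows that $Q_k\notin RP+\m^{k+1}R[y]_d$. Since $Q_k(y_0)=y_0^L$, we obtain
$$N(k+1)\ \leq\ \lambda(d,k)\ \leq\ (N+3)(k+\delta).$$

Let us show that this lower bound applies to any algorithm. Let $k\geq2$, so that $L>d$, and set $\tilde P:=P+Q_k=y^L+(1-H)P$. Modulo $\m$, we have $H\equiv y^{L-d}$ and $\tilde P\equiv P$. Hence $\frac{\partial\tilde P}{\partial y}(y_0)$ is $t$ times a unit, while $\tilde P(y_0)=y_0^L$ is divisible by $st^2$. By Hensel's lemma applied to $t^{-2}\tilde P(y_0+tz)$, the polynomial $\tilde P$ has a root $\tilde y_0\in K[[s,t]]$ with
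$$v(\tilde y_0-y_0)=N(k+1)-1>N.$$
So for $G\in R[y]$, the values $v(G(y_0))$ and $v(G(\tilde y_0))$ are equal unless both exceed $N$. In particular, no monic polynomial of degree less than $d$ vanishes at $\tilde y_0$. Thus $\tilde P$ is the minimal polynomial of $\tilde y_0$, and the two series have the same $d$, $m$ and $N$. They agree in all degrees less than $N(k+1)-1$, and yet $R\tilde P$ and $RP$ differ modulo $\m^{k+1}$.
\end{ex}

\begin{ex}[Upper bounds on $d$ or $m$ do not suffice]\label{ex:bounds}
The series $0$ has minimal polynomial $y$, with $(d,m)=(1,0)$. An algorithm which stops on this series has read finitely many coefficients. For large $M$, it cannot distinguish $0$ from either of the following series:
\begin{itemize}
\item the root $y_0$ of $y^2+x_2y-x_1^M$ from Example \ref{ex:slope}, for which $(d,m)=(2,0)$;
\item $s^Mt^{M-1}$, the root of $x_2y-x_1^M$, for which $(d,m)=(1,1)$.
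\end{itemize}
In neither case is $y$ congruent modulo $\m$ to a vanishing polynomial. So if only $d\leq2$ and $m=0$ are known, or only $d=1$ and $m\leq1$, no algorithm computes the jets of the vanishing polynomials. With upper bounds alone one can still compute the spaces $W_e(\nu)$ by Theorem \ref{theo:A}. By Theorem \ref{theo:B} they converge to the true space at a linear rate, but this rate cannot be certified.
\end{ex}

\begin{thebibliography}{Ron06}

\bibitem[Che43]{Che} C. Chevalley, \emph{On the theory of local rings}, Ann. of Math. \textbf{44} (1943), 690--708.

\bibitem[ELS03]{ELS} L. Ein, R. Lazarsfeld and K. E. Smith, \emph{Uniform approximation of Abhyankar valuation ideals in smooth function fields}, Amer. J. Math. \textbf{125} (2003), 409--440.

\bibitem[HH02]{HH} M. Hochster and C. Huneke, \emph{Comparison of symbolic and ordinary powers of ideals}, Invent. Math. \textbf{147} (2002), 349--369.

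\bibitem[Hic08]{Hic} M. Hickel, \emph{Un cas de majoration affine pour la fonction d'approximation d'Artin}, C. R. Math. Acad. Sci. Paris \textbf{346} (2008), 753--756.

\bibitem[HM23]{HM} M. Hickel and M. Matusinski, \emph{About the algebraic closure of formal power series in several variables}, arXiv:2307.04424.

\bibitem[II08]{II} H. Ito and S. Izumi, \emph{Diophantine inequality for equicharacteristic excellent Henselian local domains}, arXiv:0801.0912.

\bibitem[Izu85]{Izu} S. Izumi, \emph{A measure of integrity for local analytic algebras}, Publ. Res. Inst. Math. Sci. \textbf{21} (1985), 719--735.

\bibitem[Li18]{Li} C. Li, \emph{Minimizing normalized volumes of valuations}, Math. Z. \textbf{289} (2018), 491--513.

\bibitem[LP26]{LP} H. Luo and T. Polstra, \emph{Uniform positivity of $F$-signature and effective ideal containments}, arXiv:2611.25974.

\bibitem[PS26]{PS} P. Pokora and T. Szemberg, \emph{Demailly's inequality for finite sets of points in positive characteristic}, arXiv:2609.16337.

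\bibitem[Ree89]{Ree} D. Rees, \emph{Izumi's theorem}, Commutative algebra (Berkeley, 1987), Math. Sci. Res. Inst. Publ. \textbf{15}, Springer, 1989, 407--416.

\bibitem[Ron05]{Ron05} G. Rond, \emph{Sur la lin\'earit\'e de la fonction de Artin}, Ann. Sci. \'Ecole Norm. Sup. \textbf{38} (2005), 979--988.

\bibitem[Ron06]{Ron06} G. Rond, \emph{Approximation diophantienne dans les corps de s\'eries en plusieurs variables}, Ann. Inst. Fourier \textbf{56} (2006), 299--308.

\end{thebibliography}

\end{document}
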